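\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cB}{\mathcal B}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\ind}{ind}

\title{Essential spectra of the generalized Constantin--Lax--Majda
linearization by relative compactness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fix an odd focusing self-similar profile of the generalized
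Constantin--Lax--Majda equation, and realize its linearization \(L_a\) on the
odd functions in \(H^2(\R)\). Xu showed that \(L_a-\lambda\) is Fredholm
exactly when \(\lambda\) avoids two vertical lines, computed the index, and
deduced all five Edmunds--Evans essential spectra and the Browder essential
spectrum. We give a short proof of this theorem. The nonlocal part of \(L_a\)
turns out to be relatively compact. Up to isomorphisms and a compact operator,
\(L_a-\lambda\) is then \(-d/dt\) plus a step function on the real line, and
the theorem can be read off from the two values of the step. The proof needs
only that the profile lies in \(H^2\), has nonzero slope at the origin, and has
an outgoing transport field comparable to \(y\).
\end{abstract}

\section{Introduction}

\subsection{The gCLM equation and its linearization}

The generalized Constantin--Lax--Majda (gCLM) equation
\[
w_t+a\,u\,w_x=u_xw,\qquad u_x=Hw,\qquad u(0,t)=0,
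\]
models vortex stretching and advection on the real line \cite{CLM,DG,OSW}.
Here \(Hf(y)=\pi^{-1}\,\mathrm{p.v.}\int f(s)(y-s)^{-1}ds\) is the Hilbert
transform. An odd function \(\Omega\) gives a self-similar solution
\(w=(T-t)^{-1}\Omega\bigl(x/(T-t)^{c_l}\bigr)\) when
\begin{equation}\label{eq:profile}
\Omega+b\,\Omega'=q\,\Omega,\qquad q=H\Omega,\qquad
b(y)=c_ly+a\int_0^yq(s)\,ds.
\end{equation}
Huang, Qin, Wang, and Wei \cite{HQWW} constructed such profiles for all
\(a\le1\). In similarity variables, the linearization at \(\Omega\) is
\begin{equation}\label{eq:L}
L_a\varphi=-b\varphi'+(q-1)\varphi+\Omega H\varphi-a\,\Omega'V(\varphi),
\qquad V(\varphi)(y)=\int_0^yH\varphi(s)\,ds.
\end{equation}
Following Xu \cite{Xu1,Xu2}, we let it act on odd perturbations in
\[
X=\{\varphi\in L^2(0,\infty):\varphi(0)=0,\ \varphi''\in L^2(0,\infty)\},
\qquad D_a=\{\varphi\in X:L_a\varphi\in X\}.
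\]

\subsection{The two endpoint lines}

Each end of the half-line contributes a vertical line to the spectrum. Put
\[
\tilde c=c_l+aq(0),\qquad O=-\frac{\tilde c}{2},\qquad F=-1+\frac{c_l}{2},
\]
\[
\Gamma_0=\{\re\lambda=O\},\qquad \Gamma_\infty=\{\re\lambda=F\},\qquad
\overline S=\{\min(F,O)\le\re\lambda\le\max(F,O)\},
\]
and let \(p_0=\one_{\{\re\lambda<O\}}\) and
\(p_\infty=\one_{\{\re\lambda>F\}}\).

Xu placed both lines in the essential spectrum in \cite{Xu1} and obtained the
full classification in \cite[Theorem 7.1]{Xu2}. That proof, the only earlier
one we know, combines singular sequences at both ends, a second-derivative
bootstrap, a weighted three-zone estimate with a trace cancellation, a homotopy
to the local operator, and an adjoint singular sequence for the case \(F=O\).
It is designed around the noncompactness of \(\Omega H\), and
\cite[Section 3.1]{Xu1} asserts that this term is not even relatively compact.

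Although \(\Omega H\) is not compact on \(X\), it \emph{is} compact from
\(D_a\) to \(X\). The graph norm controls \(y\varphi'\), the Hilbert transform
commutes with \(y\partial_y\), and \(\Omega\) vanishes at both ends. With this
observation, ordinary perturbation theory applies.

\subsection{Goal of this paper}

We reprove \cite[Theorem 7.1]{Xu2} in full, under the weaker hypothesis (P) of
Section~\ref{sec:hyp}. The complete statement is Theorem~\ref{thm:main}.

\begin{quote}
\noindent\textbf{Main result (overview).} On \(\Gamma_0\cup\Gamma_\infty\) the
operator \(L_a-\lambda\) is not semi-Fredholm. Elsewhere it is Fredholm of
index \(p_0+p_\infty-1\). Hence
\[
\sigma_{e1}=\sigma_{e2}=\sigma_{e3}=\Gamma_0\cup\Gamma_\infty,\qquad
\sigma_{e4}=\sigma_{e5}=\sigma_{\mathrm B}=\overline S.
\]
\end{quote}

No result of \cite{Xu1,Xu2} is used in the proof. Besides elementary properties
of \(H\) and of Sobolev spaces, the only inputs are the textbook facts
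(F1)--(F3) of Section~\ref{sec:conv}.

\subsection{Logical layers and their sources}

\noindent\textbf{(I) Compactness.} Section~\ref{sec:compact} removes both
nonlocal terms by one Hilbert--Schmidt estimate. The mechanism is familiar from
the theory of Mellin convolutions on a half-line \cite{Cordes,Dud}. For the
gCLM equation, Huang and Li \cite{HL} split a modulated linearization on
singularly weighted spaces into a damped part and a compact part, with the
different aim of proving finite-codimensional stability.

\medskip\noindent\textbf{(II) Reduction.} Section~\ref{sec:reduce} applies
\(1-\partial_y^2\) and sets \(y=e^t\). The same estimate then leaves only a step
coefficient, and both lines appear at once. The exponent shift produced by two
derivatives is already in \cite[Section 3.2]{Xu2}. A step coefficient is used
for the local operator on plain \(L^2\) in \cite[Lemma B.2]{Xu2}.

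\medskip\noindent\textbf{(III) Counting.} Section~\ref{sec:index} computes the
index of the step operator, an elementary scalar case of Palmer's theory
\cite{Pal1,Pal2}. Xu detects separated lines by a jump of the index
\cite[Lemma 6.1]{Xu2}. We vary the two values of the step independently, so
that the jump also detects a merged line. Our treatment of the exterior
half-planes is a cruder form of \cite[Lemma 5.1 and Section 5.3]{Xu2}.

\section{Setting and realization}

\subsection{The odd sector and dilations}

Odd extension identifies \(X\) with the odd functions in \(H^2=H^2(\R)\), with
equivalent norms. From now on we work on \(\R\), with complex scalars and
distributional derivatives. Recall that \(H^2\) is an algebra of \(C^1\)
functions vanishing at infinity. The algebra \(\cB=\C+H^2\) therefore acts
boundedly on \(H^2\). By the chain rule, \(1/h\in\cB\) whenever \(h\in\cB\) and
\(\inf|h|>0\).

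Set
\[
\Theta=y\partial_y,\qquad Af(y)=\int_0^1f(sy)\,ds=\frac1y\int_0^yf(s)\,ds,
\]
and introduce the Banach spaces
\[
\cD=\{f\in H^2:\Theta f\in H^2\},\qquad D=\cD\cap X,\qquad
\|f\|_{\cD}=\|f\|_{H^2}+\|\Theta f\|_{H^2}.
\]

\begin{lemma}[dilation-invariant operators]\label{lem:HA}
The operators \(H\) and \(A\) are bounded on each of \(L^2\), \(H^2\), and
\(\cD\).
\end{lemma}

\begin{proof}
The Hilbert transform is unitary on \(L^2\) and commutes with \(\partial_y\).
If \(f\in\cD\), then \(f'\) and \(yf'\) lie in \(L^2\), so \(f'\) is integrable,
with integral zero. Subtracting kernels gives
\[
\Theta Hf-H\Theta f=yH(f')-H(yf')=\frac1\pi\int_\R f'=0.
\]
For \(0<s\le1\) we have \(\|f(s\,\cdot)\|\le s^{-1/2}\|f\|\), both in \(L^2\)
and in \(H^2\). Thus \(\|A\|\le2\) on these spaces. Differentiating
\(yAf=\int_0^yf\) gives \(\Theta Af=f-Af\), which yields the bound on \(\cD\).
\end{proof}

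\subsection{The fixed-profile hypothesis}\label{sec:hyp}

Fix real numbers \(a\) and \(c_l\). Our only assumption is the following.

\medskip\noindent\textbf{(P)} The profile \(\Omega\in H^2\) is real and odd,
solves \eqref{eq:profile}, and satisfies
\[
\Omega'(0)\ne0,\qquad \inf_{y>0}\frac{b(y)}y>0.
\]

The hypotheses of \cite[Section 2.2]{Xu2} imply (P). They list every part of it
explicitly except \(\Omega''\in L^2\), and this follows from their bounds
\(\|\Omega''\|_\infty<\infty\) and \(\int_0^\infty y|\Omega''|^2dy<\infty\).

Under (P), the function \(q\) is even and lies in \(H^2\). Hence
\[
m:=\frac by=c_l+aAq
\]
is an even element of \(\cB\), and so is \(1/m\). In particular, multiplication
by \(m\) is an automorphism of \(X\). The endpoint values are
\(m(0)=\tilde c>0\) and \(m(\infty)=c_l>0\). The profile equation reads
\(m\,\Theta\Omega=(q-1)\Omega\), and it gives
\begin{equation}\label{eq:two}
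\Theta\Omega=\frac{q-1}{m}\,\Omega\in X,\qquad q(0)-1=\tilde c.
\end{equation}
For the second identity, divide the equation by \(y\) and let \(y\to0\).

\subsection{The operator and its domain}

Since \(V(\varphi)=yAH\varphi\), formula \eqref{eq:L} becomes
\begin{equation}\label{eq:split}
L_a=-m\Theta+(q-1)+P,\qquad P=\Omega H-a\,(\Theta\Omega)\,AH.
\end{equation}
By Lemma~\ref{lem:HA} and \eqref{eq:two}, the operator \(q-1+P\) is bounded on
\(X\) and on \(L^2\). As \(m\) is an automorphism of \(X\), it follows that
\(D_a=D\), and that the graph norm of \(L_a\) is equivalent to
\(\|\cdot\|_{\cD}\). Because \(D\) is complete and contains the odd test
functions, \(L_a\) is closed and densely defined.

\subsection{Essential-spectrum conventions}\label{sec:conv}

An operator with closed range belongs to \(\Phi_+\) if its kernel is
finite-dimensional, and to \(\Phi_-\) if its cokernel is. It is
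\emph{semi-Fredholm} if it belongs to one of these classes and \emph{Fredholm}
if it belongs to both. Its index is \(\dim\ker-\dim\operatorname{coker}\). We
write \(\sigma_{\mathrm{disc}}\) for the set of isolated spectral points whose
Riesz projection has finite rank.

\begin{definition}[essential spectra, as in \cite{EE,Xu2}]
The sets \(\sigma_{e1},\sigma_{e2},\sigma_{e3},\sigma_{e4}\) consist of the
\(\lambda\) for which \(L_a-\lambda:D\to X\) fails to be, respectively,
semi-Fredholm, in \(\Phi_+\), Fredholm, and Fredholm of index zero. Further,
\(\sigma_{e5}=\sigma(L_a)\setminus\sigma_{\mathrm{disc}}(L_a)\). The Browder set
\(\sigma_{\mathrm B}\) consists of the \(\lambda\) for which \(L_a-\lambda\)
fails to be Fredholm with finite ascent and descent.
\end{definition}

We use three standard facts about operators on Banach spaces.

\begin{itemize}
\item[(F1)] If a bounded operator \(T\) is semi-Fredholm, and \(E\) is compact
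or has sufficiently small norm, then \(T+E\) is semi-Fredholm with the same
index \cite[Chapter IV, Section 5]{Kato}. A product of bounded Fredholm
operators is Fredholm, and the indices add \cite[Chapter XI]{GGK}.
\item[(F2)] Let \(L\) be closed, and let \(L-\lambda\) be Fredholm throughout a
connected open set \(G\) that meets the resolvent set. Then
\(\sigma(L)\cap G\subset\sigma_{\mathrm{disc}}(L)\)
\cite[Theorem XVII.2.1]{GGK}.
\item[(F3)] Let \(L\) be closed and densely defined, with nonempty resolvent
set. A spectral point \(\lambda\) belongs to \(\sigma_{\mathrm{disc}}(L)\) if
and only if \(L-\lambda\) is Fredholm with finite ascent and descent
\cite[Chapter V, Section 10]{TL}. Thus \(\sigma_{\mathrm B}=\sigma_{e5}\).
\end{itemize}

\section{Relative compactness of the nonlocal terms}\label{sec:compact}

\begin{lemma}[compact remainders]\label{lem:compact}
If \(h_0,h_1,h_2\in L^2\), then
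\[
f\longmapsto h_0f+h_1f'+h_2\,yf''
\]
is compact from \(\cD\) to \(L^2\).
\end{lemma}

\begin{proof}
The \(H^1\) norms of \(f\), \(f'\), and \(yf''=(\Theta f)'-f'\) are controlled
by \(\|f\|_{\cD}\). Multiplication by \(h\in L^2\) is compact from \(H^1\) to
\(L^2\). Indeed, its composition with the isomorphism
\((1+\partial_y)^{-1}:L^2\to H^1\) has the square-integrable kernel
\(h(y)e^{s-y}\one_{\{s<y\}}\).
\end{proof}

Let \(J=1-\partial_y^2\). This operator preserves parity, is injective on
tempered distributions, and maps \(H^2\) isomorphically onto \(L^2\).

\begin{proposition}[relative compactness]\label{prop:P}
The operator \(P:D\to X\) is compact.
\end{proposition}

\begin{proof}
For \(\omega\in X\) and \(f\in\cD\),
\[
J(\omega f)=(\omega-\omega'')f-2\omega'f'-\frac{\omega}{y}\,yf''.
\]
Since \(\omega(0)=0\), we have \(\omega/y=A\omega'\in L^2\). By
Lemma~\ref{lem:compact}, multiplication by \(\omega\) is compact from \(\cD\)
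to \(H^2\). Apply this to \(\omega=\Omega\) and \(\omega=\Theta\Omega\) in
\eqref{eq:split}, and recall that \(H\) and \(AH\) are bounded on \(\cD\).
\end{proof}

\section{Reduction to a step operator}\label{sec:reduce}

For \(\varphi\in X\) put
\[
(W\varphi)(t)=e^{t/2}(J\varphi)(e^t),\qquad t\in\R.
\]
The logarithmic substitution is unitary from \(L^2(0,\infty)\) onto
\(L^2(\R)\), so \(W:X\to L^2(\R)\) is an isomorphism. With \(\psi=J\varphi\) and
\(v=W\varphi\), direct differentiation gives
\begin{equation}\label{eq:comm}
J\Theta\varphi=\Theta\psi-2\varphi'',\qquad
e^{t/2}(\Theta\psi)(e^t)=v'(t)-\tfrac12v(t).
\end{equation}

\begin{lemma}[the transformed domain]\label{lem:W}
The map \(W\) restricts to an isomorphism from \(D\) onto \(H^1(\R)\).
\end{lemma}

\begin{proof}
By the first identity in \eqref{eq:comm}, a function \(\varphi\in X\) lies in
\(D\) if and only if \(\Theta\psi\in L^2(\R)\). The second identity then shows
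that \(W:D\to H^1\) is bounded. Conversely, let \(v\in H^1\). Then
\(\Theta\psi\) is square integrable on \(\R\setminus\{0\}\). Since \(v\) is
bounded, \(y\psi=|y|^{1/2}v(\log|y|)\) is continuous across the origin. Thus
\(\Theta\psi=(y\psi)'-\psi\) has no point mass there, and \(\varphi\in D\).
\end{proof}

For \(\alpha,\beta\in\C\), define the \emph{step operator}
\[
M_{\alpha,\beta}=-\partial_t+\alpha\one_{\{t<0\}}+\beta\one_{\{t>0\}}
\ :\ H^1(\R)\to L^2(\R).
\]

\begin{proposition}[normal form]\label{prop:normal}
For every \(\lambda\in\C\), the operator
\[
W\,m^{-1}(L_a-\lambda)\,W^{-1}-M_{\alpha,\beta},\qquad\text{where}\quad
\alpha=\frac{O-\lambda}{\tilde c},\quad \beta=\frac{F-\lambda}{c_l},
\]
is compact from \(H^1(\R)\) to \(L^2(\R)\).
\end{proposition}

\begin{proof}
By \eqref{eq:split},
\[
m^{-1}(L_a-\lambda)=-\Theta+n+m^{-1}P,\qquad n=\frac{q-1-\lambda}{m}\in\cB.
\]
The last term is compact by Proposition~\ref{prop:P}. The function \(n\) is
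even, and \eqref{eq:two} gives \(n(0)=1-\lambda/\tilde c\), while
\(n(\infty)=-(1+\lambda)/c_l\). Let
\[
\rho(y)=\begin{cases}n(0)-2,&|y|<1,\\ n(\infty),&|y|\ge1.\end{cases}
\]
For \(\varphi\in D\), the Leibniz rule and \eqref{eq:comm} give
\begin{equation}\label{eq:rem}
J(-\Theta+n)\varphi-(-\Theta+\rho)J\varphi
=(n-\rho-n'')\varphi-2n'\varphi'+\frac{\rho+2-n}{y}\,y\varphi''.
\end{equation}
The first two coefficients lie in \(L^2\), because \(n-n(\infty)\in H^2\). So
does the third: on \(|y|<1\) it is the bounded quotient \((n(0)-n)/y\), and
elsewhere it is \(O(1/|y|)\). Hence \eqref{eq:rem} is compact from \(D\) to
\(L^2\), by Lemma~\ref{lem:compact}.

Finally, by \eqref{eq:comm}, the logarithmic substitution turns
\(-\Theta+\rho\) into \(-\partial_t+\frac12+\rho(e^t)\). The two values of this
coefficient are \(n(0)-\frac32=\alpha\) and \(n(\infty)+\frac12=\beta\).
\end{proof}

\section{Index count and real-part localization}\label{sec:index}

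\begin{lemma}[the step operator]\label{lem:step}
If \(\re\alpha\) and \(\re\beta\) are both nonzero, then \(M_{\alpha,\beta}\) is
Fredholm, and
\begin{equation}\label{eq:ind}
\ind M_{\alpha,\beta}=\one_{\{\re\alpha>0\}}+\one_{\{\re\beta<0\}}-1.
\end{equation}
Otherwise \(M_{\alpha,\beta}\) is not semi-Fredholm.
\end{lemma}

\begin{proof}
Suppose both real parts are nonzero. First let the same differential expression
act from \(H^1(-\infty,0)\oplus H^1(0,\infty)\) to \(L^2(\R)\). This operator is
onto: invert \(-\partial_t+\alpha\) and \(-\partial_t+\beta\) on the whole line
by the Fourier transform, and restrict each solution to its own half-line. Its
kernel is spanned by those of the functions \(e^{\alpha t}\one_{\{t<0\}}\) and
\(e^{\beta t}\one_{\{t>0\}}\) that are square integrable. The space \(H^1(\R)\)
is the closed subspace of codimension one defined by \(v(0-)=v(0+)\).
Restricting to it lowers the index by one, which proves \eqref{eq:ind}.

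Now suppose that at least one real part vanishes. For small \(\varepsilon>0\),
formula \eqref{eq:ind} gives
\[
\ind M_{\alpha+\varepsilon,\,\beta-\varepsilon}
>\ind M_{\alpha-\varepsilon,\,\beta+\varepsilon}.
\]
Both operators tend to \(M_{\alpha,\beta}\) in norm as \(\varepsilon\to0\). By
(F1), \(M_{\alpha,\beta}\) cannot be semi-Fredholm.
\end{proof}

\begin{lemma}[real parts of eigenvalues]\label{lem:energy}
The operator \(L_a-\lambda\) is injective when \(|\re\lambda|\) is large enough.
\end{lemma}

\begin{proof}
Let \(\varphi\in D\). Since \(b'=c_l+aq\) is bounded and \(b\varphi'\in L^2\),
the function \(b|\varphi|^2\) has an integrable derivative. Its limits at
\(\pm\infty\) are zero, because \(b|\varphi|^2/y=m|\varphi|^2\) is integrable.
Hence \(\re\langle-b\varphi',\varphi\rangle_{L^2}=\frac12\int b'|\varphi|^2\).
If \(L_a\varphi=\lambda\varphi\) and \(\varphi\ne0\), then \eqref{eq:split}
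gives
\[
|\re\lambda|\le\tfrac12\|b'\|_\infty+\|q-1+P\|_{L^2\to L^2}.\qedhere
\]
\end{proof}

\section{Main theorem for a fixed profile}

\begin{theorem}[essential spectra and index]\label{thm:main}
Assume (P). The following statements hold whether or not \(F=O\).
\begin{enumerate}
\item If \(\lambda\in\Gamma_0\cup\Gamma_\infty\), then \(L_a-\lambda\) is not
semi-Fredholm. In particular, both lines lie in \(\sigma_{e2}\).

\item For all other \(\lambda\), the operator \(L_a-\lambda\) is Fredholm. For
each compact set \(K\) disjoint from the lines, there are \(C>0\) and \(R>1\)
such that
\begin{equation}\label{eq:unif}
\|\varphi\|_X+\|y\varphi'\|_X\le
C\bigl(\|(L_a-\lambda)\varphi\|_X+\|\varphi\|_{L^2(1/R,R)}\bigr)
\qquad(\lambda\in K,\ \varphi\in D_a).
\end{equation}

\item Off the lines, \(\ind(L_a-\lambda)=p_0+p_\infty-1\). Moreover,
\[
\sigma_{e1}=\sigma_{e2}=\sigma_{e3}=\Gamma_0\cup\Gamma_\infty.
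\]
The index is \(0\) outside \(\overline S\). Between the lines it is \(-1\) if
\(O<F\) and \(+1\) if \(F<O\). In the latter case every point between the lines
is an eigenvalue.

\item One has \(\sigma_{e4}=\sigma_{e5}=\sigma_{\mathrm B}=\overline S\). If
\(F\ne O\), the Browder set is therefore strictly larger than the union of the
lines.

\item With \(g=(c_l+\tilde c)/2-1\), the right edge of each of these sets is
\[
\max(F,O)=-1+\frac{c_l}2+\max(0,-g).
\]
If \(c_l<2\), as assumed in \cite{Xu2}, their distance from the imaginary axis
is \(1-c_l/2-\max(0,-g)\).
\end{enumerate}
\end{theorem}

\begin{proof}
\emph{Fredholm property and index.} The maps \(W\) and \(m\) are isomorphisms.
By Proposition~\ref{prop:normal} and (F1), \(L_a-\lambda\) is semi-Fredholm if
and only if \(M_{\alpha,\beta}\) is, and then the indices agree. Since
\(\tilde c\) and \(c_l\) are positive, \(\re\alpha\) has the sign of
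\(O-\re\lambda\) and \(\re\beta\) has the sign of \(F-\re\lambda\).
Lemma~\ref{lem:step} now gives item 1, the Fredholm assertion in item 2, and the
index formula. The rest of item 3 follows, because a positive index forces a
nonzero kernel.

\emph{The uniform estimate.} If \eqref{eq:unif} failed for all \(C\) and \(R\),
there would be \(\lambda_j\to\lambda\) in \(K\) and \(\varphi_j\in D\) with
\[
\|\varphi_j\|_{\cD}=1,\qquad
\|(L_a-\lambda_j)\varphi_j\|_X+\|\varphi_j\|_{L^2(1/j,\,j)}\to0.
\]
Then \((L_a-\lambda)\varphi_j\to0\). The Fredholm operator \(L_a-\lambda\) is
bounded below on a closed complement of its finite-dimensional kernel, so a
subsequence of \(\varphi_j\) converges in \(D\). The limit has norm one, yet it
is odd and vanishes on \((0,\infty)\). This is a contradiction.

\emph{The closed strip.} Items 1--3 give \(\sigma_{e4}=\overline S\). Thus
\(\overline S\) lies in the spectrum. It has no isolated points, so
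\(\overline S\subset\sigma_{e5}\). On each of the two half-planes that form
\(\C\setminus\overline S\), the index is zero. By Lemma~\ref{lem:energy}, each
contains a point where \(L_a-\lambda\) is injective, and hence invertible. By
(F2), all spectrum in these half-planes is discrete. Therefore
\(\sigma_{e5}=\overline S\), and (F3) completes item 4.

\emph{The edge.} Item 5 follows from \(g=F-O\), together with \(F,O<0\) when
\(c_l<2\).
\end{proof}

\noindent\emph{Remark (uniformity).} Estimate \eqref{eq:unif} contains the
uniformity assertion of \cite[Theorem 7.1(2)]{Xu2}. Its left side is equivalent
to the graph norm, and restriction to \((1/R,R)\) is compact from \(X\) to
\(L^2\). It therefore gives both the graph estimate and the semi-Fredholm
estimate on \(X\), uniformly on \(K\) for the fixed operator. The auxiliary
weighted norms of \cite{Xu2} play no role.

\section{Discussion}

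\noindent\textbf{Actual profiles.} Hypothesis (P) is easy to check. For
\(0\le a<400/(848-9\pi^2)\), \cite[Theorem 2.1]{HQWW} provides a smooth odd
profile with \(0<c_l\le1\) and \(\Omega'(0)<0\). This profile is negative on
\((0,\infty)\), decays like \(y^{-1/c_l}\), and has \(\Omega'\in H^p\) for every
\(p\ge0\). Thus \(\Omega\in H^2\). For \(y>0\) we also have
\[
\int_0^yq(s)\,ds=\frac1\pi\int_0^\infty\Omega(s)
\log\left|\frac{y-s}{y+s}\right|ds\ge0,
\]
so \(b/y\ge c_l\), and Theorem~\ref{thm:main} applies.

\medskip\noindent\textbf{The case \(a=0\).} The explicit profile
\(\Omega=-y/(y^2+\frac14)\) satisfies (P) with \(c_l=\tilde c=1\). All the
essential spectra of \(L_0\) therefore equal the line \(\re\lambda=-\frac12\).
The part of this statement that concerns the half-plane
\(\re\lambda\ge-\frac12\) is \cite[Theorem 1]{Xu1}.

\medskip\noindent\textbf{What compactness does not determine.} A compact
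perturbation preserves the index, but it can change the dimensions of the kernel
and cokernel. The results of \cite{Xu2} on these dimensions (its condition (ND))
are separate from its main theorem and are not reproved here. The same holds for
its proof that \(F<O\) for the profiles of \cite{HQWW} with small positive
\(a\).

\end{document}
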